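\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=cyan,linkcolor=cyan,urlcolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal O}
\newcommand{\dC}{d_{\operatorname{Cone}}}

\title{Warped cones and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B85 (primary), 37A30, 51F30 (secondary)}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Nowak and Sawicki that an $E$-valued spectral gap prevents a warped cone from embedding coarsely into the Banach space $E$. By Markov's inequality and the pigeonhole principle, an embedding would force a single orbit to carry half of the measure.
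\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof that spectral gaps obstruct coarse embeddings of warped cones. Roe \cite{roe} attached these metric spaces to group actions on compact spaces. Nowak and Sawicki \cite{nowak-sawicki} proved that if the action preserves a non-atomic probability measure and has a spectral gap with coefficients in a Banach space $E$, then its warped cone has no coarse embedding into $E$.

Their proof uses the gap to bound the deviation of an embedding from its mean on each level of the cone. It then converts this bound into one for an integral over pairs of points, and shows that the integral diverges. This takes Fubini's theorem, a passage to the limit under the integral sign, and the fact that rays over distinct orbits drift apart. The last fact is quoted from \cite[Remark 3.1]{sawicki}, where it comes from formulas for the warped metric in terms of the metrics of the levels and of minimal chains.

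Later work goes through expanders. Vigolo \cite{vigolo}, Sawicki \cite{sawicki-super}, and de Laat and Vigolo \cite{delaat-vigolo} approximate the levels by graphs of bounded degree. They obtain stronger conclusions, but need a Lipschitz action and a regular space. Li, Vigolo and Zhang \cite{li-vigolo-zhang} weaken the gap to asymptotic expansion when the target is a Hilbert space.

Our proof keeps the first estimate of \cite{nowak-sawicki} and replaces what follows it. The estimate says that half of each level has uniformly bounded diameter. Some point $x$ belongs to infinitely many of these halves, and every point that accompanies it infinitely often lies in the orbit of $x$. This orbit therefore has measure at least $1/2$, which is absurd. We use no product measure and no convergence theorem for integrals, and we neither approximate the levels by graphs nor estimate the volume of balls. The fact about rays is proved directly, by observing that one word in the generators must recur.

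The individual tools are not new. Bounding half of a space by Markov's inequality is the classical argument against embedding expanders, see \cite{gromov,matousek}. The closest use of it is \cite[Lemma 3.2]{delaat-vigolo}, where the contradiction is reached by counting vertices in balls. Step functions are used in a similar way in \cite{sawicki-super,delaat-vigolo}, and the chains below are those of \cite[Proposition 1.6]{roe}. What we contribute is the shorter way of finishing the argument, valid for all actions by homeomorphisms. No result from these papers is assumed in the proof.

\section{Warped cones}

Throughout, $(Y,d)$ is a compact metric space of diameter at most $1$, and $\Gamma$ is a group acting on it by homeomorphisms. We fix a finite symmetric generating set $S$, with word length $|\cdot|$. The group acts on $Y\times[1,\infty)$ by $\gamma(y,t)=(\gamma y,t)$, and as in \cite{sawicki} we give this set the cone metric
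$$\dC((x,t),(y,u))=|t-u|+\min(t,u)\,d(x,y).$$
The other customary cone metrics are bi-Lipschitz equivalent to this one, and the choice does not affect coarse embeddability. The \emph{warped metric} $d_\Gamma$ is the greatest metric such that $d_\Gamma\le\dC$ and $d_\Gamma(w,\gamma w)\le|\gamma|$ for all $w$ and $\gamma$. The resulting space is the \emph{warped cone} $\cO_\Gamma Y$.

We need one lower bound on $d_\Gamma$. It is a form of \cite[Remark 3.1]{sawicki}, which in turn refines \cite[Lemma 1.9]{roe}.

\begin{lemma}\label{lemma: orbit}
Let $x,y\in Y$ and $R>0$. If $d_\Gamma((x,n),(y,n))<R$ for infinitely many integers $n$, then $y\in\Gamma x$.
\end{lemma}

\begin{proof}
Consider finite chains made of \emph{slides} $w\to w'$, of cost $\dC(w,w')$, and \emph{jumps} $w\to sw$ with $s\in S$, of cost $1$. The infimal cost of joining two points is at least $\min(1,\dC)$, so it is a metric. It obeys both constraints on $d_\Gamma$, so it is at most $d_\Gamma$.

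Thus for infinitely many $n$ a chain of cost less than $R$ leads from $(x,n)$ to $(y,n)$. Merging adjacent slides and inserting trivial ones, we write it as
$$\text{slide},\ s_1,\ \text{slide},\ \dots,\ s_k,\ \text{slide}\qquad (k<R).$$
There are finitely many such words $s_1,\dots,s_k$, so one of them occurs for infinitely many $n$. Let $n\to\infty$ through these values. All points of the chain have height greater than $n-R$, so each slide moves the $Y$-coordinate by at most $R/(n-R)\to0$. By continuity of the generators, the $Y$-coordinates after the successive jumps tend to $s_1x$, $s_2s_1x$, and so on. The chain ends over $y$, hence $y=s_k\cdots s_1x$.
\end{proof}

\section{Main result}

Let $m$ be a $\Gamma$-invariant Borel probability measure on $Y$, let $E$ be a Banach space, and let $1\le p<\infty$. For $g$ in the Bochner space $L_p(Y,m;E)$ put $\pi_\gamma g(y)=g(\gamma^{-1}y)$ and $Mg=\int_Y g\,dm$. The representation $\pi$ has a \emph{spectral gap} if, for some $\kappa>0$,
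\begin{equation}\label{equation: gap}
\kappa\,\|g-Mg\|_p\le\max_{s\in S}\|g-\pi_sg\|_p\qquad\text{for all } g\in L_p(Y,m;E).
\end{equation}
Since $\pi$ fixes constants, this is the same as asking for the inequality when $Mg=0$.

A map $f\colon\cO_\Gamma Y\to E$ is a \emph{coarse embedding} if
$$\rho_-(d_\Gamma(w,w'))\le\|f(w)-f(w')\|\le\rho_+(d_\Gamma(w,w'))$$
for all $w,w'$ and some nondecreasing unbounded functions $\rho_\pm\colon[0,\infty)\to[0,\infty)$. Such a map need not be measurable, which is why we sample it on finite nets below.

We will use the pigeonhole principle in the following form.
\begin{itemize}
\item[$(*)$] \emph{If $m(A_n)\ge c$ for $n=1,2,\dots$, then the points lying in infinitely many $A_n$ form a set of measure at least $c$.}
\end{itemize}
Indeed, this set is the intersection of the decreasing sets $\bigcup_{n\ge k}A_n$.

\begin{theorem}[Nowak--Sawicki]\label{main thm}
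Suppose that $m$ has no atoms and that $\pi$ has a spectral gap on $L_p(Y,m;E)$. Then there is no coarse embedding of $\cO_\Gamma Y$ into $E$.
\end{theorem}

\begin{proof}
Suppose that $f$ is one. For each integer $n\ge1$ order a finite $1/n$-net in $Y$, let $q_n(y)$ be its first point within distance $1/n$ of $y$, and define the Borel step function $f_n(y)=f(q_n(y),n)$. Consecutive points in the list
$$(q_n(y),n),\quad (y,n),\quad (sy,n),\quad (q_n(sy),n)$$
are at warped distance at most $1$. Therefore, for $y\in Y$ and $s\in S$,
\begin{equation}\label{equation: step}
\|f_n(y)-f(y,n)\|\le\rho_+(1),\qquad \|f_n(y)-f_n(sy)\|\le\rho_+(3).
\end{equation}

Fix $C>\rho_+(3)/\kappa$. By \eqref{equation: gap} and \eqref{equation: step} we have $\|f_n-Mf_n\|_p<C$, so by Markov's inequality the set
$$A_n=\{y\in Y:\|f_n(y)-Mf_n\|\le2C\}$$
has measure at least $1/2$. For $x,y\in A_n$ we have $\|f(x,n)-f(y,n)\|\le4C+2\rho_+(1)$. Choosing $R$ with $\rho_-(R)>4C+2\rho_+(1)$, we get
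\begin{equation}\label{equation: diameter}
d_\Gamma((x,n),(y,n))<R\qquad\text{for all $n$ and all } x,y\in A_n.
\end{equation}

By $(*)$, some point $x$ lies in infinitely many $A_n$. Discard the indices $n$ with $x\notin A_n$. By $(*)$ again, the points lying in infinitely many of the remaining sets have measure at least $1/2$. All these points belong to $\Gamma x$, by \eqref{equation: diameter} and Lemma \ref{lemma: orbit}. But $\Gamma x$ is countable and $m$ has no atoms, a contradiction.
\end{proof}

Compactness served only to provide finite nets. If $Y$ is merely bounded and separable, countable nets do as well, since each $f_n$ is then a bounded Borel function with countably many values.

The proof also makes no use of the invariance of $m$, and it needs much less than \eqref{equation: gap}.

\begin{corollary}
Let $m$ be any non-atomic Borel probability measure on $Y$, and let $B\subseteq Y$ be a Borel set with $m(B)>0$. Assume that there is $K>0$ such that every Borel step function $g\colon Y\to E$ satisfies
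$$\inf_{v\in E}\int_B\|g(y)-v\|\,dm(y)\le K\max_{y\in Y,\ s\in S}\|g(y)-g(sy)\|.$$
Then $\cO_\Gamma Y$ has no coarse embedding into $E$.
\end{corollary}

\begin{proof}
Define $f_n$ as before and fix $C>K\rho_+(3)/m(B)$. By \eqref{equation: step} there are $v_n\in E$ with $\int_B\|f_n-v_n\|\,dm<C\,m(B)$. The sets $A_n=\{y\in B:\|f_n(y)-v_n\|\le2C\}$ have measure at least $m(B)/2$ and satisfy \eqref{equation: diameter}. The last paragraph of the previous proof now gives an orbit of measure at least $m(B)/2$.
\end{proof}

\section{Examples}

We recall the standard applications and then show that continuity of the action, which entered only in Lemma \ref{lemma: orbit}, cannot be dispensed with.

\subsection*{Warped cones with no embedding into a Hilbert space}
A spectral gap on $L_2(Y,m;\RR)$ yields one on $L_2(Y,m;H)$ for every Hilbert space $H$. To see this, square \eqref{equation: gap}, replace the maximum by a sum over $S$, and add up over the coordinates in an orthonormal basis. Theorem \ref{main thm} thus applies to $\operatorname{SL}_2(\ZZ)$ acting on $\TT^2$, and to the free subgroups of $\operatorname{SU}(2)$ whose translation actions were shown to have a spectral gap by Bourgain and Gamburd \cite{bourgain-gamburd}. These examples are from \cite[Section 4]{nowak-sawicki}, which also treats $L_p$-spaces and spaces of non-trivial type.

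\subsection*{A discontinuous action with an embeddable warped cone}
Choose pairwise distinct points $a_1,b_1,a_2,b_2,\dots$ of $\TT^2$ so that the pairs $(a_i,b_i)$ are dense in $\TT^2\times\TT^2$. Let $\tau$ exchange $a_i$ with $b_i$ for every $i$ and fix all other points. Add $\tau$ to the generators of $\operatorname{SL}_2(\ZZ)$, and let $\Gamma$ be the resulting group of measure preserving Borel bijections. Its action still has a spectral gap, and the definition of $d_\Gamma$ still makes sense. However,
$$d_\Gamma((x,t),(y,t))\le\inf_i\big(t\,d(x,a_i)+1+t\,d(b_i,y)\big)=1.$$
Since jumps preserve height, it follows that
$$|t-u|\le d_\Gamma((x,t),(y,u))\le|t-u|+1.$$
The height function is therefore a coarse embedding of this warped cone into $\RR$.

\end{document}
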